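# The functional equation of the standard zeta function for an arbitrary discriminant form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an explicit functional equation for the standard zeta function of cusp forms for the Weil representation. It holds for every discriminant form, every positive integral or half-integral weight, and every genus. No eigenform hypothesis is needed. The equation contains one term for each isotropic subgroup, and we show that these terms cannot be omitted. We also locate the possible poles and give the functional equation of the vector valued Siegel Eisenstein series for every discriminant form.

## 1. Introduction

### 1.1. Known results

Let $(D,q)$ be a discriminant form of signature $\sigma\in\mathbb Z/8$. Bruinier and Stein [BS] defined Hecke operators $T(d^2)$, $d\ge1$, on cusp forms of weight $k$ for the Weil representation of $D$. For a common eigenform $f$, Stein [S2] studied
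$$Z(s,f)=\sum_{d\ge1}\lambda_d(f)d^{-s}.$$
His main theorem gives meromorphic continuation when $4\mid\sigma$ and $k\ge4$ is even. Using [S1], it gives a functional equation when, in addition, $D$ is anisotropic of odd order.

The sequel [S3] defines a related Euler product for anisotropic $D$ of odd order and leaves its functional equation open. Müller [Mü] proves a holomorphic doubling identity for all $D$ of even signature, which concerns special values of the series.

For Jacobi forms, Murase [Mu] proved a functional equation in every genus. See also Arakawa [Ar], Bouganis–Marzec [BM] and, for Eisenstein series, Mizumoto [Mi]. For the full modular group, the functional equations and Euler products in these works assume that the index lattice is maximal, that is, that $D$ is anisotropic. The recent preprint [LD] studies intertwining operators on Siegel–Weil sections of vertex lattices, whose discriminant groups are elementary. Our Theorem 3 may overlap with it in that case.

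The automorphic standard $L$-functions have known functional equations [Ya]. That theory does not evaluate the factors of the Hecke series at primes dividing $|D|$, where the Hecke operators need not even commute (§7). These factors are the issue here.

### 1.2. Definitions

Put $e(x)=e^{2\pi ix}$, $\Gamma^{(n)}=\mathrm{Sp}_{2n}(\mathbb Z)$ and $\mathbf m(U)=\mathrm{diag}(U,{}^tU^{-1})$. Let $\rho_D$ be the Weil representation of the metaplectic cover of $\Gamma^{(n)}$ on $\mathbb C[D^n]$. If $2k\equiv\sigma\pmod2$, then
$$(F|_k\gamma)(Z)=\phi(Z)^{-2k}\rho_D(\gamma,\phi)^{-1}F(\gamma Z),\qquad \phi(Z)^2=\det(cZ+d),$$
is independent of $\phi$ and defines an action of $\Gamma^{(n)}$.

Fix $g\ge1$ and such a $k>0$. The space $S_k^{(g)}(D)$ of cusp forms consists of the invariant holomorphic $f:\mathbb H_g\to\mathbb C[D^g]$ with $\det(\operatorname{Im}\tau)^{k/2}\|f(\tau)\|$ bounded.

For $A=\mathrm{diag}(d_1,\dots,d_g)$ with positive integers $d_1\mid\dots\mid d_g$, put $\Gamma_A=\Gamma^{(g)}\cap\mathbf m(A)^{-1}\Gamma^{(g)}\mathbf m(A)$ and
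$$f_A(\tau)=(\det A)^k\sum_{\lambda\in D^g}f_\lambda(A\tau A)\,\mathfrak e_{\lambda A},\qquad T_Af=\sum_{\gamma\in\Gamma_A\backslash\Gamma^{(g)}}f_A|_k\gamma .$$
We check in §5 that $T_A$ is well defined. The *standard zeta function* is
$$\mathcal Z_D(s)=\sum_A(\det A)^{-s-g}\,T_A\ \in\ \operatorname{End}S_k^{(g)}(D).$$
For $g=1$ the operator of [BS, §5] is $T(d^2)=d^{k-2}T_d$. So $\mathcal Z_D(s)f=Z(s+k-1,f)f$ for a common eigenform $f$.

Let $\mathfrak g_j=\sum_{\lambda\in D}e(jq(\lambda))$. For a prime $p$ put
$$a_p=\dim_{\mathbb F_p}\{\lambda\in D:p\lambda=0,\ pq(\lambda)=0\},\qquad 
\epsilon_p=\begin{cases}p^{-a_p/2}\,\mathfrak g_p/\mathfrak g_1&\text{if }a_p\equiv\sigma\ (2),\\0&\text{otherwise.}\end{cases}$$
We will see that $\epsilon_p=\pm1$ in the first case. With $j$ running over the positive integers congruent to $\sigma$ modulo 2, define
$$\zeta_{n,D}(w)=\prod_{j\le n}\zeta(2w-j)\cdot\prod_p\frac{\prod_{j\le a_p}(1-p^{j-2w})}{1-\epsilon_p\,p^{a_p/2-w}}.$$
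The factors with $a_p>0$ are polynomials in $p^{-w}$. The product over the remaining primes is $1$ for odd $\sigma$. For even $\sigma$ it is $L(w,\chi_D)$, where $\chi_D=\big(\frac{(-1)^{\sigma/2}|D|}{\cdot}\big)$.

Write $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. Define $\Phi_n$ and $\varepsilon_n$ as follows.

- If $n-\sigma$ is even, $\Phi_n(u)=\Gamma_{\mathbb R}(u+\frac12+\delta)$ and $\varepsilon_n=1$. Here $\delta\in\{0,1\}$ and $\delta\equiv\frac{n-\sigma}2\pmod 2$.
- If $n-\sigma$ is odd, $\Phi_n(u)=2^{-u/2}$ and $\varepsilon_n=(-1)^{((n-\sigma)^2-1)/8}$.

The completed zeta function is
$$\Lambda_D(s)=|D|^{s/2}\,\Phi_{2g}(s-\tfrac12)\prod_{i=1}^g\Gamma_{\mathbb C}(s+k-i)\cdot\zeta_{2g,D}(s+g)\,\mathcal Z_D(s).$$

The letter $H$ always denotes an isotropic subgroup of $D$, possibly $0$. Put $D_H=H^\perp/H$, which also has signature $\sigma$. Let
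$$\uparrow_H:\mathbb C[D_H^n]\to\mathbb C[D^n],\qquad \mathfrak e_{\lambda+H^n}\mapsto\sum_{\eta\in H^n}\mathfrak e_{\lambda+\eta},$$
and let $\downarrow_H$ be its adjoint. Both maps intertwine the Weil representations.

### 1.3. Results

**Theorem 1.** *Let $D$ be any discriminant form, $g\ge1$, and $k>0$ with $2k\equiv\sigma\pmod 2$. Then $\mathcal Z_D(s)$ converges for $\operatorname{Re}s\gg0$ and continues meromorphically to $\mathbb C$. The function*
$$\Lambda_D^*(s)=\sum_H|H|^{1-g-s}\uparrow_H\Lambda_{D_H}(s)\downarrow_H$$
*satisfies*
$$\Lambda_D^*(s)=\varepsilon_{2g}\,\Lambda_D^*(1-s).\tag{1}$$
*Explicitly, with $\mathrm{rk}_pH=\dim_{\mathbb F_p}H/pH$,*
$$\Lambda_D(s)=\varepsilon_{2g}\sum_H|H|^{s-g}\prod_p\prod_{i=1}^{\mathrm{rk}_pH}(1-p^{i-2s})\ \uparrow_H\Lambda_{D_H}(1-s)\downarrow_H .\tag{2}$$

In particular, $\Lambda_D(s)f=\varepsilon_{2g}\Lambda_D(1-s)f$ whenever $\downarrow_Hf=0$ for all $H\ne0$. This condition is empty for anisotropic $D$.

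**Theorem 2.**

*(a) Let $k\ge g$. The poles of $\Lambda_D$ and $\Lambda_D^*$ are at most simple. They lie in $\{-g,-g+1,\dots,g+1\}$ if $\sigma$ is even, and in $\{\frac12\pm j:j=1,\dots,g\}$ if $\sigma$ is odd.*

*(b) Let $g=1$, and suppose $k\in\mathbb Z$ or $k\ge5/2$. Then $\mathcal Z_D(s)$ converges absolutely for $\operatorname{Re}s>1$, and $\Lambda_D,\Lambda_D^*$ are holomorphic outside $\{0,1\}$. They are entire if $\sigma$ is odd, and also if $4\mid\sigma$ and $k\ge2$.*

Thus all hypotheses of the main theorem of [S2] are removed, and in the range of weights and signatures treated there the completed function is entire. The principal new statement is (1)–(2) for discriminant forms with nonzero isotropic vectors. Its source is Theorem 3 in §4, the corresponding functional equation for Eisenstein series.

The proof identifies Fourier coefficients of a weighted sum of Eisenstein series with Siegel series of larger rank, and applies Katsurada's functional equation. This is modelled on Böcherer's formula for Fourier–Jacobi coefficients [B1] and Kitaoka's decomposition of local densities [K1]. Murase [Mu] also passes to larger rank. We then use the doubling method of Garrett [Ga] and Böcherer [B2], with a differential operator as in [B1].

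## 2. Conventions

Choose a positive definite even lattice $L$ of rank $m\ge1$ with $L'/L=D$. Then $m\equiv\sigma\pmod8$. Isotropic subgroups $H=M/L$ correspond to even overlattices $M$, and $D_H=M'/M$.

For a tuple $x$ of vectors write $Q(x)=\frac12((x_i,x_j))_{i,j}$. Let $\mathrm{Sym}_n^*$ be the lattice of half-integral symmetric matrices. For $R\in\mathrm{Sym}_n(\mathbb Q)$ put $\nu(R)=[R\mathbb Z^n+\mathbb Z^n:\mathbb Z^n]$. Put $\Gamma_n(x)=\prod_{j=0}^{n-1}\Gamma(x-j/2)$. Powers of $\det(Z/i)$ are defined by the logarithm that is real on $Z=iY$.

We use these standard properties of the unitary representation $\rho_D$.

**(W1)** Translation by $X\in\mathrm{Sym}_n(\mathbb Z)$ multiplies $\mathfrak e_\lambda$ by $e(\operatorname{tr}XQ(\lambda))$. For $U\in\mathrm{GL}_n(\mathbb Z)$ we have $\rho_D(\mathbf m(U),\phi)^{-1}\mathfrak e_\lambda=\phi^\sigma\mathfrak e_{\lambda U}$. For $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, the vector $\rho_D(J,\phi)^{-1}\mathfrak e_0$ equals $|D|^{-n/2}\sum_\lambda\mathfrak e_\lambda$ times a root of unity depending only on $n,\sigma,\phi$.

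**(W2)** The theta series $\Theta(Z)=\sum_{x\in L'^n}e(\operatorname{tr}Q(x)Z)\mathfrak e_{x+L^n}$ is invariant in weight $m/2$.

**(W3)** Under the standard embedding $\Gamma^{(g)}\times\Gamma^{(g)}\subset\Gamma^{(2g)}$, lifted to the covers, $\rho_D$ restricts to $\rho_D\otimes\rho_D$.

**(W4)** The map $f\mapsto f^c$, $f^c(\tau)=\overline{f(-\bar\tau)}$, preserves $S_k^{(g)}(D)$.

## 3. An identity for Siegel series

Fix $n\ge1$ and put
$$\kappa=\tfrac{n+1}2,\qquad r=u+\kappa+\tfrac m2=u+\tfrac{m+n+1}2 .$$
Let $\mu\in L'^n$, and let $T\in Q(\mu)+\mathrm{Sym}_n^*$ be positive definite. If $\mu\in M'^n$, define for $\operatorname{Re}u\gg0$
$$W_M(\mu,T;u)=\sum_{R\in\mathrm{Sym}_n(\mathbb Q/\mathbb Z)}\nu(R)^{m-r}\operatorname*{Av}_{x\in\mu+M^n}e\big(\operatorname{tr}R(T-Q(x))\big).$$
Here Av is the mean of a periodic function. If $\mu\notin M'^n$, put $W_M=0$.

Let $L^-$ be $L$ with the negated form. Take vectors $v=(v_1,\dots,v_n)$ orthogonal to $L^-$ with $Q(v)=T$. The lattice spanned by $L^-$ and the $\mu_i+v_i$ is even. Let $B\in\mathrm{Sym}_{m+n}^*$ be half its Gram matrix in the basis formed by a basis of $L^-$ and the $\mu_i+v_i$. Then $B$ has signature $(n,m)$, and
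$$\det(2B)=(-1)^m|D|\det(2T).$$
Define the Siegel series and its normalization by
$$b(B,r)=\sum_{R\in\mathrm{Sym}_{m+n}(\mathbb Q/\mathbb Z)}\nu(R)^{-r}e(\operatorname{tr}RB),\qquad 
b^*(B,u)=\zeta(r)\prod_{i=1}^{\lfloor(m+n)/2\rfloor}\zeta(2r-2i)\cdot b(B,r).$$

**Lemma 3.1.** *The function $\Phi_n(u)|\det2B|^{u/2}b^*(B,u)$ is meromorphic and is multiplied by $\varepsilon_n$ under $u\mapsto-u$.*

*Proof.* Put $\Delta=(-4)^{\lfloor(m+n)/2\rfloor}\det B$. If $m+n$ is even, let $\Delta_0$ be the discriminant of $\mathbb Q(\sqrt\Delta)$ and put $L_B(u)=L(u+\frac12,\chi_{\Delta_0})$. If $m+n$ is odd, put $\Delta_0=1$ and $L_B=1$.

The theorem of Katsurada [Ka] (see also [Ik]) says the following. There are polynomials $F_p$, almost all equal to 1, with
$$b^*(B,u)=L_B(u)\prod_pF_p(p^{-r}).$$
Under $u\mapsto-u$, the function $p^{\operatorname{ord}_p(\Delta/\Delta_0)u/2}F_p(p^{-r})$ is multiplied by $\eta_p$. In even rank $\eta_p=1$. In odd rank $\eta_p$ is the Hasse invariant of the even Clifford algebra of $B$ over $\mathbb Q_p$.

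In even rank, $|\Delta|=|\det 2B|$ and $\Delta$ has sign $(-1)^\delta$. The claim follows because $|\Delta_0|^{u/2}\Phi_n(u)L_B(u)$ is even. In odd rank, $|\Delta|=\frac12|\det2B|$. Hilbert reciprocity gives $\prod_p\eta_p=\eta_\infty=(-1)^{((n-m)^2-1)/8}$. ∎

**Proposition 3.2.** *For $\operatorname{Re}u\gg0$,*
$$b^*(B,u)=\sum_{H=M/L}|H|^{-2u}\,\zeta_{n,D_H}(u+\kappa)\,W_M(\mu,T;u).$$

*Proof.* By the Chinese remainder theorem both sides are Euler products, with factors that are power series in $p^{-r}$. It suffices to compare the $p$-factors at large integers $r$. So all lattices are now taken over $\mathbb Z_p$.

*Step 1: densities.* Let $\Psi$ be a polynomial map between translates of lattices, each of volume 1, with target of dimension $t$. At a regular value $y$ put
$$\operatorname{Den}(\Psi=y)=\lim_{j\to\infty}p^{jt}\operatorname{vol}\{\Psi\equiv y\bmod p^j\}.$$
This is the mass of the Gelfand–Leray measure on the fibre, so Fubini's theorem applies to it. Nonsingular matrices are regular values of $Q$, whose target lattice is $\mathrm{Sym}^*$.

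Let $\mathbb U$ be the hyperbolic plane. The mean of $e(-\operatorname{tr}RQ(X))$ over tuples $X$ from $\mathbb U$ is $\iint e(-{}^txRy)\,dx\,dy=\nu(R)^{-1}$. Orthogonality of characters therefore gives
$$b_p(B,r)=\operatorname{Den}\big(X\in(\mathbb U^r)^{m+n}:Q(X)=B\big),$$
and, for $\mu\in M'^n$,
$$W_{M,p}=\operatorname{Den}\big((y,z)\in(\mu+M^n)\times(\mathbb U^{r-m})^n:Q(y)+Q(z)=T\big).$$

*Step 2: the first $m$ vectors.* Write $X=(X_1,X_2)$, where $X_1$ consists of the first $m$ vectors. The condition on $X_1$ says that it defines an isometric embedding $\iota:L^-\to\mathbb U^r$. Its saturation is a primitive embedding of $M^-$ for a unique even overlattice $M$.

Let $\mathrm{pr}(M)$ be the density of primitive embeddings of $M^-$. A change of basis $G$ multiplies the source measure by $|\det G|_p^{2r}$ and the target measure by $|\det G|_p^{m+1}$. So the embeddings with saturation $M$ have mass
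$$[M:L]^{m+1-2r}\,\mathrm{pr}(M).$$

*Step 3: the remaining vectors.* For fixed $\iota$, the conditions on $X_2$ are
$$(\iota(l),X_{2,i})=-(l,\mu_i)\quad(l\in L,\ 1\le i\le n),\qquad Q(X_2)=T-Q(\mu).$$
Witt's theorem over $\mathbb Z_p$ [Kn, §4] says that two primitive embeddings of a lattice into an even unimodular lattice differ by an automorphism of the latter. It includes $p=2$. We may therefore use the model
$$\mathbb U^r=\{(x,y)\in M'\oplus M':x-y\in M\}\oplus\mathbb U^{r-m},\qquad\iota(l)=(l,0,0),$$
with quadratic form $-Q(x)+Q(y)+Q(z)$. The first summand is isomorphic to $\mathbb U^m$, since it is even unimodular and the diagonal is a primitive totally isotropic sublattice of rank $m$.

Write $X_2=(x,y,z)$. The linear conditions say $x=\mu$, which is impossible unless $\mu\in M'^n$. The measure in $x$ gives $M'^n$ volume 1. The target of the linear conditions is $\operatorname{Hom}(L,\mathbb Z_p)^n=L'^n$, also with volume 1. So the point $x=\mu$ has mass $[L':M']^n=[M:L]^n$.

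The remaining condition is $Q(y)+Q(z)=T$ with $y\in\mu+M^n$. Hence the inner density is $[M:L]^nW_{M,p}$. Since $m+n+1-2r=-2u$, we obtain
$$b_p(B,r)=\sum_M[M:L]^{-2u}\,\mathrm{pr}(M)\,W_{M,p}.\tag{3}$$

*Step 4: the primitive density.* By Hensel's lemma, $\mathrm{pr}(M)$ is the normalized number of injective isometries modulo $p$. Let $a$ be the dimension of the radical
$$\{x\in M/pM:(x,M)\equiv0,\ Q(x)\equiv0\bmod p\}.$$
Put $\epsilon=0$ if $m-a$ is odd. Otherwise put $\epsilon=1$ or $-1$ according as the quotient by the radical is split or not. The classical count [K2, §§1.3, 5.6] is
$$\mathrm{pr}(M)=\frac{(1-p^{-r})\prod_{i=1}^{\lfloor(m+a)/2\rfloor}(1-p^{2i-2r})}{1-\epsilon\,p^{(m+a)/2-r}}.\tag{4}$$

The map $x\mapsto x/p$ shows that $a=a_p(D_H)$. If $m-a$ is even, then $\sum_{x\in M/pM}e(Q(x)/p)=\epsilon\,p^{(m+a)/2}$. By Gauss sum reciprocity and Milgram's formula, applied to the global lattice, the same sum is $p^{m/2}\,\overline{\mathfrak g_p(D_H)/\mathfrak g_1(D_H)}$. Thus $\epsilon=\epsilon_p(D_H)$.

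Multiply (4) by the $p$-factor of $\zeta(r)\prod_i\zeta(2r-2i)$. The factor $1-p^{-r}$ and the factors with $i\le m/2$ cancel. In the others put $j=2i-m$, so that $2i-2r=j-2(u+\kappa)$. The result is the $p$-factor of $\zeta_{n,D_H}(u+\kappa)$. Now (3) proves the proposition. ∎

## 4. Eisenstein series

Let $2\ell\equiv\sigma\pmod4$, and put
$$\alpha=\tfrac12(u+\kappa+\ell),\qquad\beta=\tfrac12(u+\kappa-\ell).$$
Let $P\subset\Gamma^{(n)}$ be the subgroup with $c=0$. Let $\mathcal V\subset\mathbb C[D^n]$ be the space of vectors fixed by $P$ under $|_\ell$. It contains all the vectors $\uparrow_H\mathfrak e_0$. For $v\in\mathcal V$ and $Z=X+iY$ put
$$E(Z,u;v)=\sum_{\gamma\in P\backslash\Gamma^{(n)}}\big((\det Y)^\beta v\big)|_\ell\gamma,\qquad E_D(Z,u)=E(Z,u;\mathfrak e_0).$$

We use two facts from the general theory.

**(E1)** The series converges for $\operatorname{Re}u>\kappa$ and continues meromorphically as a family of uniform moderate growth. There is a meromorphic $C(u)\in\operatorname{End}\mathcal V$ with $E(Z,-u;v)=E(Z,u;C(u)v)$.

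**(E2)** In $\operatorname{Re}u\ge0$ its poles are at most simple and lie in $(0,\kappa]\cap(\kappa+\ell+\mathbb Z)$.

See [MW], [KR, §1] and [GQT, §6]; the last includes the metaplectic case. To pass to the adelic language, evaluate sections at the identity. This identifies $\mathcal V$ with the $\mathbb C[D^n]$-valued standard sections of $\bigoplus_\chi I_n(u,\chi)$, $\chi$ of finite order, that have weight $\ell$ at infinity and transform by $\rho_D$ under the finite maximal compact subgroup. The intertwining operator preserves these conditions and gives $C(u)$. Fact (E2) is used only for Theorem 2.

Define
$$\widehat E_D(Z,u)=(2/\pi)^{nu/2}\,\Gamma_n(\alpha)\,\Phi_n(u)\,|D|^{u/2}\,\zeta_{n,D}(u+\kappa)\,E_D(Z,u).$$

**Theorem 3.** *For every $D$, $n$ and $\ell$ as above, the series*
$$E_D^*(Z,u)=\sum_H|H|^{-u-n}\uparrow_H\widehat E_{D_H}(Z,u)$$
*satisfies $E_D^*(Z,u)=\varepsilon_nE_D^*(Z,-u)$.*

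*Proof.* *Step 1: positive definite coefficients.* Take $\mu,T$ as in §3 and consider the coefficient of $e(\operatorname{tr}TX)\mathfrak e_\mu$.

If $cx=0$ for a vector $x\neq0$, the term indexed by $\gamma$ is invariant under $X\mapsto X+t\,x\,{}^tx$ for real $t$. So are its translates. They do not contribute, because ${}^txTx>0$.

The cosets with $\det c\ne0$ correspond bijectively to $R=c^{-1}d\in\mathrm{Sym}_n(\mathbb Q)$, and $|\det c|=\nu(R)$. For these write
$$v|_\ell\gamma=\nu(R)^{-\ell}\det\big((Z+R)/i\big)^{-\ell}\,U_Rv,$$
where $U_R:\mathcal V\to\mathbb C[D^n]$ is isometric. Unfolding the integral translations shows that the coefficient is $\Xi(Y,T,u)\,\mathcal A(\mu,T,u;v)$, where
$$\mathcal A(\mu,T,u;v)=\sum_{R\in\mathrm{Sym}_n(\mathbb Q/\mathbb Z)}\nu(R)^{-u-\kappa}e(\operatorname{tr}RT)\,\langle U_Rv,\mathfrak e_\mu\rangle,$$
$$\Xi(Y,T,u)=(\det Y)^\beta\int_{\mathrm{Sym}_n(\mathbb R)}\det(Z/i)^{-\ell}|\det Z|^{-2\beta}e(-\operatorname{tr}TX)\,dX.$$

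By Shimura [Sh, §1 and Theorem 3.1], $\Xi$ is a nonzero constant times
$$\Gamma_n(\alpha)^{-1}\pi^{n\alpha}(\det T)^{\alpha-\kappa}e^{-2\pi\operatorname{tr}TY}\,\omega(4\pi T^{1/2}YT^{1/2};\alpha,\beta).$$
Here $\omega$ is entire in $(\alpha,\beta)$ and invariant under $(\alpha,\beta)\mapsto(\kappa-\beta,\kappa-\alpha)$. This substitution is $u\mapsto-u$. Hence
$$\Xi(Y,T,u)=\Gamma_n(\alpha)^{-1}\det(\pi T)^{u/2}\,\Omega(Y,T,u),\tag{5}$$
with $\Omega$ entire, even in $u$, and not identically zero. By (E1), $\mathcal A$ is meromorphic in $u$.

*Step 2: these coefficients determine $v$.* For each class in $D^n$ choose a representative $\mu$ and one admissible $T_\mu>0$. The meromorphic family of linear maps
$$v\mapsto\big(\mathcal A(\mu,T_\mu,u;v)\big)_\mu$$
tends to the injective map $U_0$ as $\operatorname{Re}u\to\infty$. So it is injective for generic $u$.

By (E1), $E_D^*(Z,u)-\varepsilon_nE_D^*(Z,-u)=E(Z,u;v(u))$ for a meromorphic $v(u)\in\mathcal V$. It therefore suffices to prove the functional equation for the positive definite coefficients.

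*Step 3: the coefficients of $E_D$.* Put $Z=-R+it1_n$ and let $t\downarrow0$. Then $\gamma Z=ac^{-1}+it^{-1}(c\,{}^tc)^{-1}$, so $\Theta(\gamma Z)\to\mathfrak e_0$. Riemann sums give
$$t^{mn/2}\,\Theta(-R+it1_n)\ \longrightarrow\ |D|^{-n/2}\sum_{\mu\in D^n}\operatorname*{Av}_{x\in\mu+L^n}e(-\operatorname{tr}RQ(x))\,\mathfrak e_\mu .$$
Use $\Theta=\Theta|_{m/2}\gamma$ and $m/2-\ell\in2\mathbb Z$. It follows that $U_R\mathfrak e_0$ is this limit times $c_0\,\nu(R)^{m/2}$, where $c_0=i^{n(m/2-\ell)}$. The same argument applies to each overlattice, with the same $c_0$. Thus
$$\mathcal A(\mu,T,u;\uparrow_H\mathfrak e_0)=c_0\,|D_H|^{-n/2}\,W_M(\mu,T;u).$$

*Step 4: conclusion.* We have $|D_H|=|D|/|H|^2$ and $|\det 2B|=|D|\det 2T$. By (5), the coefficient of $E_D^*$ is
$$c_0|D|^{-n/2}\,\Omega(Y,T,u)\,\Phi_n(u)\,|\det2B|^{u/2}\sum_H|H|^{-2u}\zeta_{n,D_H}(u+\kappa)W_M(\mu,T;u).$$
The sum is $b^*(B,u)$ by Proposition 3.2. Lemma 3.1 finishes the proof. ∎

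## 5. Doubling and the proof of Theorem 1

Take $n=2g$ and $s=u+\frac12$. Choose $h\in\{0,1\}$ so that $\ell=k-h$ satisfies $2\ell\equiv\sigma\pmod4$. Then
$$2\alpha=s+g+\ell,\qquad2\beta=s+g-\ell,\qquad\beta+k=\alpha+h.$$
In this section $\doteq$ means equality up to a nonzero constant depending only on $g,k,\sigma$.

### 5.1. The differential operator

Write $Z=\left(\begin{smallmatrix}\tau&z\\{}^tz&\tau'\end{smallmatrix}\right)$, $y=\operatorname{Im}\tau$ and $y'=\operatorname{Im}\tau'$. For smooth $F$ put
$$\mathcal DF(\tau,\tau')=\det(\partial/\partial z_{ij})^hF\big|_{z=0}.$$

Let $h=1$. To compute $\mathcal DF$ we may set $\bar z=0$ in the Taylor series of $F$. The operator sees only monomials with one variable from each column of $z$, and it is alternating in the columns. So it kills all multiples of entries of ${}^tzSz$, for $S$ symmetric and independent of $z$. The same holds for $zS\,{}^tz$.

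The element $(\gamma,1)$ sends $(\tau,z,\tau')$ to
$$\big(\gamma\tau,\ {}^t(c\tau+d)^{-1}z,\ \tau'-{}^tz(c\tau+d)^{-1}cz\big),$$
and $(c\tau+d)^{-1}c$ is symmetric. The second factor acts analogously. With (W3), this proves for both values of $h$ that
$$\mathcal D\big(F|_\ell(\gamma,\gamma')\big)=(\mathcal DF)|_k^{\tau}\gamma\,|_k^{\tau'}\gamma'.\tag{6}$$
The scalar version holds for real group elements as well. At $\bar z=0$ we have $\det Y=\det y\,\det(y'+\frac14{}^tzy^{-1}z)$. Hence also
$$\mathcal D\big((\det Y)^\beta F\big)=\det(yy')^\beta\,\mathcal DF.\tag{7}$$

Let $d^*\tau$ be the invariant measure on $\mathbb H_g$. For invariant $F$ of uniform moderate growth and $f\in S_k^{(g)}(D)$, define
$$(I[F]f)(\tau')=\sum_{\lambda'}\mathfrak e_{\lambda'}\int_{\Gamma^{(g)}\backslash\mathbb H_g}\sum_\lambda(\mathcal DF)_{\lambda,\lambda'}(\tau,\tau')\,\overline{f^c_\lambda(\tau)}\,(\det y)^k\,d^*\tau .$$
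This converges because cusp forms decrease rapidly. Directly from the definitions,
$$I[\uparrow_HF]=\uparrow_HI[F]\downarrow_H.\tag{8}$$

### 5.2. The doubling identity

**Proposition 5.1.** *The $T_A$ are well defined. For $\operatorname{Re}s\gg0$ the series $\mathcal Z_D(s)$ converges absolutely, and*
$$I[\widehat E_D(\cdot,u)]\doteq|D|^{-g/2-1/4}\Lambda_D(s).$$

*Proof.* The cosets $P\backslash\Gamma^{(2g)}$ correspond, through the row span of $(c,d)$, to rational Lagrangians $\mathcal L\subset V\oplus V'$. Here $V=V'=\mathbb Q^{2g}$ belong to the two factors $\Gamma^{(g)}$. Let $\varphi_{\mathcal L}$ be the corresponding term of $E_D$.

*Convergence.* By the Iwasawa decomposition, the scalar parts of these terms belong, up to constants, to a compact family of nowhere vanishing smooth functions. So their derivatives are locally $O(\|\varphi_{\mathcal L}\|)$, uniformly in $\mathcal L$. By the scalar version of (6),
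$$\|\mathcal D\varphi_{\mathcal L}\|\ll\det(yy')^{-h/2}\|\varphi_{\mathcal L}\|\quad\text{on } z=0.$$
The series $\sum\|\varphi_{\mathcal L}\|$ has moderate growth. We may therefore differentiate and integrate termwise, with absolute convergence.

*Degenerate terms.* Suppose $j=\dim(\mathcal L\cap V)>0$. Within its $\Gamma^{(g)}\times1$-orbit, choose $\mathcal L$ with $\mathcal L\cap V=\{(0,x):x\in\mathbb Q^j\times0\}$. Then the first $j$ columns of $c$ vanish. So $\mathcal D\varphi_{\mathcal L}$ is invariant under the group $N_j(\mathbb R)$ of real translations of the upper left $j\times j$ block of $\tau$.

The stabilizer of $\mathcal L$ in $\Gamma^{(g)}$ contains $N_j(\mathbb Z)$ and normalizes $N_j(\mathbb R)$. Unfold the orbit and integrate first over $N_j(\mathbb Z)\backslash N_j(\mathbb R)$. The result is zero, since $f^c$ has only positive definite Fourier indices.

*The other terms.* If $\mathcal L\cap V=0$, then $\mathcal L$ is the graph $\{(x,xG)\}$ of a rational anti-symplectic matrix $G$. The pair $(\gamma,\gamma')$ acts by $G\mapsto\gamma^{-1}G\gamma'$. By the symplectic elementary divisor theorem, each $G$ is uniquely
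$$\gamma^{-1}\,\mathrm{diag}(A,-A^{-1})\,\gamma',$$
with $A$ as in §1.2, $\gamma\in\Gamma^{(g)}$, and $\gamma'$ in a fixed set of representatives of $\Gamma_A\backslash\Gamma^{(g)}$.

The graph $\mathcal L_A$ of $\mathrm{diag}(A,-A^{-1})$ corresponds to $(J,1)\,\mathbf m\left(\begin{smallmatrix}1&A\\0&1\end{smallmatrix}\right)$. Put $w=\tau+zA+A\,{}^tz+A\tau'A$. By (W1) and (W3),
$$\varphi_{\mathcal L_A}\doteq|D|^{-g/2}(\det Y)^\beta\det(w/i)^{-\alpha}\det(\overline{w/i})^{-\beta}\sum_{\lambda\in D^g}\mathfrak e_\lambda\otimes\mathfrak e_{\lambda A}.$$
Apply $\mathcal D$, using (7) and differentiating under the integral in
$$\Gamma_g(\alpha)\det(w/i)^{-\alpha}\doteq\int_{S>0}e^{i\operatorname{tr}wS}(\det S)^{\alpha-(g+1)/2}dS .$$
Differentiation inserts the factor $\det(2iSA)^h$. We obtain
$$\mathcal D\varphi_{\mathcal L_A}\doteq|D|^{-g/2}\frac{\Gamma_g(\alpha+h)}{\Gamma_g(\alpha)}(\det A)^{h-2\beta}K(\tau,A\tau'A)\sum_\lambda\mathfrak e_\lambda\otimes\mathfrak e_{\lambda A},\tag{9}$$
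where
$$K(\tau,\tau')=\det(yy')^\beta\det\big((\tau+\tau')/i\big)^{-k}|\det(\tau+\tau')|^{-2\beta}.$$

*The reproducing integral.* We have (cf. [B2])
$$\int_{\mathbb H_g}f_\lambda(-\bar\tau)K(\tau,\tau')(\det y)^kd^*\tau\doteq4^{-g\beta}\,\frac{\Gamma_g(\beta+k-\frac{g+1}2)}{\Gamma_g(\beta+k)}\,f_\lambda(\tau').\tag{10}$$
To see this, replace $\tau$ by $-\bar\tau$ and reduce to $\tau'=i1_g$ by an affine substitution. In the Cayley coordinate $x=(\tau-i)(\tau+i)^{-1}$ the integrand becomes a constant times
$$4^{-g\beta}\,\psi(x)\det(1-x\bar x)^{\beta+k-g-1}dx,\qquad\psi(x)=f_\lambda(\tau)\det\big((\tau+i)/i\big)^k.$$
Averaging over $x\mapsto e^{i\theta}x$ replaces the holomorphic function $\psi$ by $\psi(0)$. Hua's integral [Hu], namely $\int\det(1-x\bar x)^{t-g-1}dx\doteq\Gamma_g(t-\frac{g+1}2)/\Gamma_g(t)$, gives (10).

*Summation.* Note that $h-2\beta-k=-s-g$. By (9), (10) and unfolding, the $\Gamma^{(g)}\times1$-orbit of $\mathcal L_A$ contributes
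$$\doteq|D|^{-g/2}\,\mathcal C(s)\,(\det A)^{-s-g}f_A(\tau'),\qquad \mathcal C(s)=2^{-gs}\,\frac{\Gamma_g(\alpha+h-\frac{g+1}2)}{\Gamma_g(\alpha)}.$$
This orbit is stable under $1\times\Gamma_A$. So $f_A$ is $\Gamma_A$-invariant and $T_Af$ is well defined. It is a cusp form because $(\det y)^{k/2}\|f_A\|$ is bounded. Summing over $\gamma'$ and $A$ gives
$$I[E_D]\doteq|D|^{-g/2}\,\mathcal C(s)\,\mathcal Z_D(s).$$
The sum converges absolutely for each $f$ and $\tau'$, hence in the finite-dimensional space of endomorphisms.

Finally, $\Gamma_{2g}(\alpha)=\Gamma_g(\alpha)\Gamma_g(\alpha-\frac g2)$. For both values of $h$,
$$\{\alpha-\tfrac g2,\ \alpha+h-\tfrac{g+1}2\}=\{\tfrac{s+k}2,\ \tfrac{s+k-1}2\}.$$
The duplication formula gives
$$(2/\pi)^{gu}\,\Gamma_{2g}(\alpha)\,\mathcal C(s)\doteq\prod_{i=1}^g\Gamma_{\mathbb C}(s+k-i).$$
Since $u+\kappa=s+g$ and $|D|^{u/2}=|D|^{s/2-1/4}$, the proposition follows. ∎

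### 5.3. Proof of Theorem 1

Proposition 5.1 and (E1) give the meromorphic continuation. The constant in the proposition is the same for every $D_H$. Also
$$|H|^{-u-2g}\,|D_H|^{-g/2-1/4}=|D|^{-g/2-1/4}\,|H|^{1-g-s}.$$
So (8) gives $I[E_D^*]\doteq|D|^{-g/2-1/4}\Lambda_D^*(s)$. Theorem 3 now implies (1).

Let $\mu(H)=\prod_p(-1)^{j_p}p^{j_p(j_p-1)/2}$ if $H\cong\prod_p(\mathbb Z/p)^{j_p}$, and let $\mu(H)=0$ otherwise. The Gaussian binomial theorem gives
$$\sum_{H_1\subset H}\mu(H_1)|H_1|^{-t}=\prod_p\prod_{i=0}^{\mathrm{rk}_pH-1}(1-p^{i-t}).\tag{11}$$
The isotropic subgroups of $D_{H_1}$ are the $H/H_1$ with $H\supset H_1$, and $\uparrow_H=\uparrow_{H_1}\uparrow_{H/H_1}$. So (11) with $t=0$ yields
$$\Lambda_D(s)=\sum_{H_1}\mu(H_1)|H_1|^{1-g-s}\uparrow_{H_1}\Lambda^*_{D_{H_1}}(s)\downarrow_{H_1}.\tag{12}$$
Apply (1) to each term and expand. The coefficient of $\uparrow_H\Lambda_{D_H}(1-s)\downarrow_H$ is
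$$\varepsilon_{2g}|H|^{s-g}\sum_{H_1\subset H}\mu(H_1)|H_1|^{1-2s}.$$
By (11), this is (2). ∎

## 6. Proof of Theorem 2

By (1) and (12), it suffices to study the poles of $\Lambda_D^*$ in $\operatorname{Re}s\ge\frac12$, for all $D$ of the given signature.

**(a)** Since $\ell\ge g-1$, the gamma factors in $\widehat E_D$ are holomorphic for $\operatorname{Re}u\ge0$. So is $\zeta_{2g,D}(u+\kappa)$, except for a possible simple pole at $u=0$ when $\sigma$ is even. In that case $\Lambda_D^*$ is an even function of $u$, so it cannot have a simple pole at $u=0$. The remaining poles come from (E2). This proves (a).

**(b)** Let $c(t)\in\mathbb C[D]$ be the Fourier coefficients of a cusp form $f$. For fixed $t>0$ and $\eta>0$,
$$\|c(tx^2)\|\ll x^{k-1+\eta}\qquad(x\in\mathbb Q_{>0}).$$
Indeed, the components of $f$ are cusp forms on a congruence subgroup, and only $x$ of bounded denominator matter. In integral weight the bound is that of Deligne, and of Deligne–Serre for $k=1$. For half-integral $k\ge5/2$ it follows from Deligne's bound, because the Shimura lifts are cusp forms of weight $2k-1$ [Ci].

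Use upper triangular representatives for the double coset. Then $T_df$ is a sum, over some of the pairs $j\mid d^2$ and $b\bmod j$, of terms
$$(d/j)^k\,X_{j,b}\,f\big(d^2\tau/j^2+b/j\big),$$
where $X_{j,b}\in\operatorname{End}\mathbb C[D]$ has norm at most $|D|^{1/2}$. The $t$-th coefficient of such a term is $O(d^{1+\eta}/j)$. Finitely many coefficients define a norm on $S_k^{(1)}(D)$. Hence
$$\|T_d\|\ll d^{1+2\eta}.\tag{13}$$
So $\mathcal Z_D(s)$ converges absolutely for $\operatorname{Re}s>1$. This excludes the poles at $2$ and $3/2$ allowed by (a).

It remains to exclude $s=1$ when $4\mid\sigma$ and $k\ge2$. Let $N$ be the level of $D$. The $T_d$ are multiplicative for coprime indices [BS, Theorem 5.6]. By (13), the subseries over $d\mid N^\infty$ is holomorphic for $\operatorname{Re}s>0$.

For $(d,N)=1$ we have $\rho_D(\mathbf m(d)\bmod N)^{-1}\mathfrak e_\lambda=\chi_D(d)\mathfrak e_{d\lambda}$ (see [BS]). Choose coset representatives congruent to $1$ modulo $N$. Then $T_d$ acts on each component as $\chi_D(d)$ times the spherical Hecke operator of $\mathrm{diag}(d,d^{-1})$ on $S_k(\Gamma(N))$. On forms belonging to a cuspidal representation $\pi$ of $\mathrm{GL}_2$, the subseries over $(d,N)=1$ therefore acts by
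$$\frac{L^N(s,\mathrm{Ad}\,\pi\otimes\chi_D)}{L^N(s+1,\chi_D)\,\zeta^N(2s)},\qquad L^N(s,\mathrm{Ad}\,\pi\otimes\chi_D)=\frac{L^N(s,\pi\times\tilde\pi\otimes\chi_D)}{L^N(s,\chi_D)} .$$
By Rankin–Selberg theory, a pole at $1$ requires $\chi_D$ to be nonprincipal and $\pi\otimes\chi_D\cong\pi$. In weight $k\ge2$ such a character is odd [Ri]. But $\chi_D(-1)=(-1)^{\sigma/2}=1$. ∎

## 7. The isotropic terms are necessary

Take $g=1$ and $D=(\mathbb Z/p)^2$ with $q(x,y)=xy/p$. Then $\sigma=0$, $a_p=2$ and $\epsilon_p=1$. The nonzero isotropic subgroups are the two axes $H_1,H_2$. Put $v_i=\sum_{\lambda\in H_i}\mathfrak e_\lambda$.

Let $\varphi\in S_k(\mathrm{SL}_2(\mathbb Z))$ be a normalized eigenform with $p$-th coefficient $c(p)=p^{(k-1)/2}(\xi+\xi^{-1})$. Put $f_\pm=\varphi\cdot(v_1\pm v_2)$. Let $\Lambda(s)=\Lambda(1-s)$ be the completed symmetric square $L$-function of $\varphi$, which is the eigenvalue of $\Lambda_{\{0\}}(s)$ on $\varphi$.

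**Failure of a uniform scalar functional equation.** We have $T_df_-=0$ if $p\mid d$. Otherwise $T_d$ acts on $f_-$ as it does on $\varphi$. So $f_-$ is a common eigenform, and direct computation gives
$$\Lambda_D(s)f_-=(p^s+p^{-s}-\xi^2-\xi^{-2})\,\Lambda(s)f_- .$$
The subgroups $H_1,H_2$ add $(p-1)p^{-s}\Lambda(s)f_-$. Hence
$$\Lambda_D^*(s)f_-=(p^s+p^{1-s}-\xi^2-\xi^{-2})\,\Lambda(s)f_-,$$
which confirms (1) independently.

Without the added terms, the ratio of the values at $s$ and $1-s$ depends on $c(p)^2$. For $p=2$ and $k=24$ the two eigenforms have $c(2)=540\pm12\sqrt{144169}$, so their ratios differ. Thus a scalar functional equation with a factor depending only on $D$ and $k$, as in [S2], does not extend to all discriminant forms.

**Failure of commutativity.** Now take $p=2$, $k=12$ and $\varphi=\Delta$. By (1),
$$\Lambda_D(s)-\Lambda_D(1-s)=(p^{s-1}-p^{-s})\,\Lambda(s)\,\Pi,\qquad\Pi=\sum_{i=1}^2\uparrow_{H_i}\downarrow_{H_i}.$$
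If the $T_d$ commuted with each other, they would commute with $\Pi$. They would then preserve its $(p+1)$-eigenspace $\mathbb Cf_+$.

Summing first over $\Gamma_0(p^2)\backslash\Gamma_0(p)$ gives
$$T_pf_+=2p\sum_{\gamma\in\Gamma_0(p)\backslash\Gamma^{(1)}}(\psi\,\mathfrak e_0)|_k\gamma,\qquad\psi(\tau)=p\,c(p)\Delta(p\tau)-\Delta(\tau).$$
Let $\lambda\neq0$ be isotropic. By (W1), each nontrivial coset contributes equally to the components $0$ and $\lambda$. So these components of $T_pf_+$ differ by $2p\psi$. As $c(2)=-24$, this is not a multiple of $\Delta$. Hence $T_pf_+\notin\mathbb Cf_+$.

The Hecke operators on $S_{12}^{(1)}(D)$ therefore do not commute, and this space has no basis of common eigenforms. This is why Theorem 1 is stated for operators.

## References

[Ar] T. Arakawa, *Jacobi Eisenstein series and a basis problem for Jacobi forms*, Comment. Math. Univ. St. Paul. 43 (1994).

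[B1] S. Böcherer, *Über die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen* I, II, Math. Z. 183 (1983), 189 (1985).

[B2] S. Böcherer, *Über die Funktionalgleichung automorpher L-Funktionen zur Siegelschen Modulgruppe*, J. reine angew. Math. 362 (1985).

[BM] T. Bouganis, J. Marzec, *On the standard L-function attached to Siegel-Jacobi modular forms of higher index*, arXiv:1706.07287.

[BS] J. H. Bruinier, O. Stein, *The Weil representation and Hecke operators for vector valued modular forms*, Math. Z. 264 (2010).

[Ci] B. Cipra, *On the Niwa–Shintani theta-kernel lifting of modular forms*, Nagoya Math. J. 91 (1983).

[Ga] P. Garrett, *Pullbacks of Eisenstein series; applications*, in Automorphic Forms of Several Variables, Birkhäuser, 1984.

[GQT] W. T. Gan, Y. Qiu, S. Takeda, *The regularized Siegel–Weil formula (the second term identity) and the Rallis inner product formula*, Invent. Math. 198 (2014).

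[Hu] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, AMS, 1963.

[Ik] T. Ikeda, *On the functional equation of the Siegel series*, arXiv:1506.01178.

[Ka] H. Katsurada, *An explicit formula for Siegel series*, Amer. J. Math. 121 (1999).

[K1] Y. Kitaoka, *A note on local densities of quadratic forms*, Nagoya Math. J. 92 (1983).

[K2] Y. Kitaoka, *Arithmetic of Quadratic Forms*, Cambridge University Press, 1993.

[Kn] M. Kneser, *Quadratische Formen*, Springer, 2002.

[KR] S. Kudla, S. Rallis, *A regularized Siegel–Weil formula: the first term identity*, Ann. of Math. 140 (1994).

[LD] *Functional equations for local density polynomials, intertwining operators and local gamma factors*, arXiv:2612.15718.

[Mi] S. Mizumoto, *Functional equations of real analytic Jacobi Eisenstein series*, Abh. Math. Semin. Univ. Hambg. 89 (2019).

[MW] C. Mœglin, J.-L. Waldspurger, *Spectral Decomposition and Eisenstein Series*, Cambridge University Press, 1995.

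[Mü] M. K.-H. Müller, *The basis problem for modular forms for the Weil representation*, arXiv:2407.01205.

[Mu] A. Murase, *L-functions attached to Jacobi forms of degree n* I, II, J. reine angew. Math. 401 (1989), Math. Ann. 290 (1991).

[Ri] K. Ribet, *Galois representations attached to eigenforms with Nebentypus*, in Lecture Notes in Math. 601, 1977.

[Sh] G. Shimura, *Confluent hypergeometric functions on tube domains*, Math. Ann. 260 (1982).

[S1] O. Stein, *Analytic properties of Eisenstein series and standard L-functions*, Nagoya Math. J. 244 (2021).

[S2] O. Stein, *On analytic properties of the standard zeta function attached to a vector valued modular form*, arXiv:2108.06540.

[S3] O. Stein, *The standard L-function attached to a vector valued modular form*, arXiv:2411.01620.

[Ya] S. Yamana, *L-functions and theta correspondences*, Invent. Math. 196 (2014).
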